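\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\MV}{\mathfrak M^V}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inj}{inj}

\title[Multiplicity for the Van der Waals--Cahn--Hilliard equation]{A short proof of the multiplicity theorem for the Van der Waals--Cahn--Hilliard equation with volume constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Benci, Nardulli, Osorio Acevedo and Piccione bounds from below, in terms of the category and the Betti numbers of a closed Riemannian manifold, the number of solutions of the Van der Waals--Cahn--Hilliard equation with small prescribed volume. We give a short proof. The use of $\Gamma$-convergence and of Riemannian isoperimetric theory is replaced by one inequality, which follows from the Euclidean Sobolev inequality by a partition of unity. The proof gives an explicit range for the temperature parameter. A maximum principle argument then removes the subcritical growth condition on the potential.
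\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Van der Waals--Cahn--Hilliard equation \eqref{eq:problem} describes the equilibria of a mixture of two phases, one of which has prescribed volume $V$ \cite{CH58}. Its solutions are the constrained critical points of an energy $E_\eps$ which, by the work of Modica \cite{Mod87}, approximates a multiple of the area of the interface as the temperature parameter $\eps$ tends to zero. When $V$ is small, a state of low energy should be a single droplet. The droplet can be placed anywhere in the ambient manifold $M$, so the topology of $M$ should force the existence of several solutions.

Benci, Nardulli, Osorio Acevedo and Piccione made this precise in \cite[Theorem~2.1]{BNOP22}: for small $V$ and $\eps$ there are at least $\cat(M)+1$ solutions, and at least $2P_1(M)-1$ in the nondegenerate case. They used the \emph{photography method} of Benci and Cerami \cite{BC91,BC94}. One maps $M$ into a sublevel of the energy by placing a droplet at each point, and maps the sublevel back to $M$ by taking barycenters. The difficulty is to show that \emph{every} function in the sublevel has its barycenter near $M$.

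In \cite{BNOP22} this is done by passing, through compactness in $BV$, to an isoperimetric region, and then quoting a diameter estimate for isoperimetric regions of small volume \cite{MJ00}. A technical lemma of that paper was incorrect, and a corrected proof of the theorem appeared in \cite{BCNOP24}. It combines $\Gamma$-convergence with a concentration theorem for almost isoperimetric sets; see the accounts in \cite{ACNPP24,ANP26}. The extensions to manifolds with boundary \cite{CNOOP24} and to systems \cite{ACNPP24} follow the same two steps.

We keep the photography method and dispense with both steps. Cover $M$ by finitely many small balls $B_i$. The Euclidean Sobolev inequality, with its best constant $c_N$, and H\"older's inequality give
\[
c_N\int_M w^2\le(1+\eta)\Big(\max_i\int_{B_i}w\Big)^{1/N}\int_M\big(|\nabla w|+C_0w\big)
\qquad\text{whenever } 0\le w\le1,
\]
where $N=\dim M$ and $\eta$ is small. A function of low energy is close in $L^1$ to a function $w$ for which $\int w$ and $\int w^2$ are almost $V$, and $\int|\nabla w|$ is at most slightly larger than $c_NV^{1-1/N}$. The inequality then says that one ball carries almost all the mass. This argument works at fixed $\eps$ and $V$. It involves no limit interface, no set of finite perimeter, and no isoperimetric profile. Since no limit is taken, it also shows that the threshold for $\eps$ can be taken to be a constant times $V^{1+1/N}$.

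The ingredients have a long history. Transferring almost sharp Euclidean inequalities to a manifold by localization goes back to Aubin \cite{Aub76} and to B\'erard and Meyer \cite{BM82}. Bounding an integral by the largest local mass is the idea of Lions' vanishing lemma \cite[Lemma~I.1]{Lio84}. The closest antecedent of our inequality is \cite[Section~2]{Nar09}, where Nardulli cuts a domain of small volume into small pieces and shows that the largest piece holds almost all the volume. The substitution that produces $w$, and the shape of the droplets, are taken from \cite{Mod87}. What we contribute is the observation that a functional inequality of this type applies directly to the diffuse problem and does all the work.

Section~\ref{sec:form} states the theorem, Section~\ref{sec:prelim} proves the inequality above, and Section~\ref{sec:photo} proves the theorem. The only substantial results quoted are the Euclidean Sobolev inequality and the textbook Lusternik--Schnirelman and Morse inequalities. Section~\ref{sec:drop} is a supplement, not needed for the main proof, which removes the subcritical growth condition.

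\section{Formulation of the problem and main results}\label{sec:form}

Let $(M,g)$ be a smooth compact Riemannian manifold without boundary, of dimension $N\ge1$. Given $\eps,V>0$, we look for pairs $(u,\lambda)\in H^1(M)\times\R$ such that
\begin{equation}\label{eq:problem}
-\eps\Delta u+\tfrac1\eps W'(u)=\lambda,\qquad \int_M u=V.
\end{equation}
The potential $W\in C^2(\R)$ is subject to the following assumptions:
\begin{itemize}
\item[(W1)] $W(0)=W(1)=0$, $W>0$ elsewhere, and $W''(0),W''(1)>0$;
\item[(W2)] $|W'(s)|\le C(1+|s|^{p-1})$ for some $C>0$ and some finite $p\ge2$, with $p<\frac{2N}{N-2}$ if $N\ge3$;
\item[(W3)] $\liminf_{|s|\to\infty}W(s)/s^2>0$.
\end{itemize}
These follow, respectively, from assumptions (a), (b) and (d) of \cite{BNOP22}. By (W2), the functional
\[
E_\eps(u)=\int_M\Big(\frac\eps2|\nabla u|^2+\frac1\eps W(u)\Big)
\]
is of class $C^1$ on $H^1(M)$. The solutions of \eqref{eq:problem} are the critical points of its restriction to the hyperplane
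\[
\MV=\Big\{u\in H^1(M):\int_Mu=V\Big\}.
\]

We use two invariants of a topological space $X$:
\begin{itemize}
\item $\cat(X)$ is the least number of closed sets, each contractible in $X$, that cover $X$ (for a manifold, open sets give the same number);
\item $P_1(X)=\sum_k\dim H_k(X)$, where $H_k$ is singular homology with real coefficients; $P_1(X,Y)$ is defined in the same way for a pair.
\end{itemize}

\begin{theorem}\label{thm:main}
There is $V^*=V^*(M,g)>0$ with the following property. For every $W$ satisfying {\rm(W1)--(W3)} there is $\kappa=\kappa(M,g,W)>0$ such that, if
\[
0<V<V^*\qquad\text{and}\qquad 0<\eps<\eps^*:=\kappa V^{1+1/N},
\]
then Problem \eqref{eq:problem} has at least $\cat(M)+1$ distinct solutions. If all its solutions are nondegenerate, it has at least $2P_1(M)-1$ of them.
\end{theorem}

This contains \cite[Theorem~2.1]{BNOP22}. As in that paper, the second bound holds without nondegeneracy if solutions are counted with multiplicity. Both notions are recalled in Definition~\ref{def:mult}.

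\subsection*{Notations and terminology}
Integrals on $M$ are taken with respect to the Riemannian volume. We write $d$ for the distance, $\inj_M$ for the injectivity radius, $B(x,t)$ for the open geodesic ball, $|B(x,t)|$ for its volume, and $|\partial B(x,t)|$ for the area of its boundary. The volume of $M$ is $|M|$. With $\omega_N$ the volume of the unit ball of $\R^N$, we set
\[
c_N=N\omega_N^{1/N},\qquad \sigma=\int_0^1\sqrt{2W(s)}\,\mathrm ds,\qquad D(s)=\min\{|s|,|s-1|\}.
\]
By (W1) and (W3), the quotient $D^2/W$ is bounded near $0$, near $1$ and near infinity. Hence there is a constant $C_W$ such that
\begin{equation}\label{eq:D}
D(s)\le C_W\sqrt{W(s)}\qquad\text{for all }s\in\R.
\end{equation}

\section{Geometric preliminaries}\label{sec:prelim}

Put $q=\frac N{N-1}$, with $q=\infty$ if $N=1$. The Euclidean Sobolev inequality \cite{FF60,Maz60} states that
\begin{equation}\label{eq:euclid}
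c_N\|f\|_{L^q(\R^N)}\le\int_{\R^N}|\nabla f|\qquad\text{for compactly supported }f\in W^{1,1}(\R^N).
\end{equation}

\begin{lemma}\label{lem:local}
Let $\eta>0$. If $r\in\left]0,\inj_M\right[$ is small enough, then for every $x\in M$:
\begin{align}
c_N\|f\|_{L^q(M)}&\le(1+\eta)\int_M|\nabla f|&&\text{if $f\in H^1(M)$, $\operatorname{supp}f\subset B(x,r)$,}\label{eq:sob}\\
|\partial B(x,t)|&\le(1+\eta)\,c_N|B(x,t)|^{1-1/N}&&\text{if }0<t\le r.\label{eq:balls}
\end{align}
\end{lemma}

\begin{proof}
In $\R^N$ both statements hold without the factor $1+\eta$: the first is \eqref{eq:euclid}, and the second is an equality. Normal coordinates at $x$ identify $B(x,t)$ with a Euclidean ball. On $B(x,r)$ they distort volumes, areas and lengths of gradients by factors that tend to $1$ as $r\to0$, uniformly in $x$.
\end{proof}

The next inequality is the heart of the proof.

\begin{lemma}\label{lem:key}
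For $\eta$ and $r$ as in Lemma~\ref{lem:local}, there is $C_0=C_0(M,g,r)$ with the following property. For every $w\in H^1(M)$ with $0\le w\le1$ there is a ball $B=B(x,r)$ such that
\begin{equation}\label{eq:key}
c_N\int_Mw^2\le(1+\eta)\Big(\int_Bw\Big)^{1/N}\int_M\big(|\nabla w|+C_0w\big).
\end{equation}
\end{lemma}

\begin{proof}
Fix a finite cover of $M$ by balls $B_i$ of radius $r$ and a smooth partition of unity $(\chi_i)$ subordinate to it. Put $C_0=\max_M\sum_i|\nabla\chi_i|$. Let $B$ be a ball of the cover for which $\int_{B_i}w$ is largest. By H\"older's inequality, the bound $w^N\le w$, and \eqref{eq:sob},
\[
c_N\int_M\chi_iw^2\le c_N\|w\|_{L^N(B_i)}\|\chi_iw\|_{L^q(M)}
\le(1+\eta)\Big(\int_Bw\Big)^{1/N}\int_M\big(\chi_i|\nabla w|+|\nabla\chi_i|\,w\big).
\]
Summing over $i$ gives \eqref{eq:key}.
\end{proof}

\section{The photography method}\label{sec:photo}

\subsection{General setup}
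Let $\mathfrak M$ be a closed affine hyperplane of a Hilbert space, and let $J$ be the restriction to $\mathfrak M$ of a $C^1$ functional. Write $J^a=\{u\in\mathfrak M:J(u)\le a\}$. The \emph{Palais--Smale condition} requires that every sequence along which $J$ is bounded and $\mathrm dJ\to0$ have a convergent subsequence.

\begin{definition}\label{def:mult}
The \emph{multiplicity} of an isolated critical point $u$, at level $a=J(u)$, is $m(u)=P_1(J^a,J^a\setminus\{u\})$. A critical point is \emph{nondegenerate} if $J$ is of class $C^2$ near it and the Hessian there is invertible. Such a point is isolated and has $m(u)\le1$, by the Morse lemma \cite[Chapter~I, \S4]{Cha93}.
\end{definition}

We quote the basic theorems of Lusternik--Schnirelman theory and of Morse theory in the following form. For (i) see \cite[Theorem~5.20]{Wil96}, and for (ii) see \cite[Chapter~I, \S4]{Cha93}.

\begin{theorem}\label{thm:classical}
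Suppose that $J$ is bounded below, satisfies the Palais--Smale condition, and has finitely many critical points. Let $a$ be a regular value of $J$. Then:
\begin{enumerate}
\item[(i)] $J^a$ contains at least $\cat(J^a)$ critical points;
\item[(ii)] the multiplicities of the critical points in $J^a$ add up to at least $P_1(J^a)$, and those of the remaining critical points add up to at least $P_1(\mathfrak M,J^a)$.
\end{enumerate}
\end{theorem}

\subsection{The concrete setting}
Embed $M$ smoothly in some $\R^l$, with Euclidean diameter at most $1$. The embedding need not be isometric. We fix the following data, none of which depends on $W$.
\begin{itemize}
\item A number $\eta\in\left]0,1\right[$ so small that
\[
U=\{z\in\R^l:\dist(z,M)\le10N\eta\}
\]
lies in a tubular neighborhood of $M$. Let $\pi\colon U\to M$ be the associated retraction.
\item A radius $r$ as in Lemma~\ref{lem:local}, so small that $|y-x|\le\eta$ whenever $d(x,y)\le r$, and the constant $C_0$ of Lemma~\ref{lem:key}.
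\item A number $V^*>0$ such that
\begin{equation}\label{eq:Vstar}
2V^*\le\min_{x\in M}|B(x,r)|\qquad\text{and}\qquad C_0\,(V^*)^{1/N}\le\eta\,c_N.
\end{equation}
\end{itemize}
From now on $0<V<V^*$. The area of a Euclidean sphere enclosing volume $V$, and the energy level at which we work, are
\[
I=c_NV^{1-1/N},\qquad c=(1+\eta)^3\sigma I.
\]
The second condition in \eqref{eq:Vstar} gives $C_0V\le\eta I$. The \emph{barycenter map} is the continuous map
\[
\beta\colon\MV\to\R^l,\qquad\beta(u)=\frac1V\int_My\,u(y)\,\mathrm dv_g(y).
\]

\subsection{The Palais--Smale condition}

\begin{proposition}\label{prop:PS}
For every $\eps>0$, the restriction of $E_\eps$ to $\MV$ satisfies the Palais--Smale condition.
\end{proposition}

\begin{proof}
By \eqref{eq:D}, a Palais--Smale sequence $(u_n)$ is bounded in $H^1$. Along a subsequence it converges to some $u\in\MV$, weakly in $H^1$ and strongly in $L^p$. By (W2), $W'(u_n)$ is bounded in $L^{p/(p-1)}$. Since $u_n-u$ is tangent to $\MV$,
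\[
\eps\int_M\langle\nabla u_n,\nabla(u_n-u)\rangle=\mathrm dE_\eps(u_n)[u_n-u]-\frac1\eps\int_MW'(u_n)(u_n-u)\longrightarrow0.
\]
Together with the weak convergence, this gives $u_n\to u$ in $H^1$.
\end{proof}

\subsection{The photography map}

\begin{proposition}\label{prop:photo}
There is $\kappa_1=\kappa_1(M,g,W)>0$ such that, for $0<\eps\le\kappa_1V$, there is a continuous map $\Phi\colon M\to\MV$ with
\[
E_\eps(\Phi(x))<c\qquad\text{and}\qquad|\beta(\Phi(x))-x|\le\eta\qquad\text{for all }x\in M.
\]
\end{proposition}

\begin{proof}
Let $\theta\colon[0,L]\to[0,1]$ be the inverse of the function $s\mapsto\int_0^s(\sqrt{2W}+\eta\sigma)^{-1}$, so that $\theta'=\sqrt{2W(\theta)}+\eta\sigma$. Extend $\theta$ by $0$ on the left and by $1$ on the right. The function $e=\frac12\theta'^2+W(\theta)$ satisfies $e\le\theta'^2$, and so
\begin{equation}\label{eq:profile}
\int_\R e\le\int_0^L\theta'^2=\int_0^1\big(\sqrt{2W}+\eta\sigma\big)=(1+\eta)\sigma.
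\end{equation}
For $(x,t)\in M\times[0,r]$ define
\[
u_{x,t}(y)=\theta\Big(\frac{t-d(x,y)}\eps\Big).
\]
This function vanishes outside $B(x,t)$ and equals $1$ where $d(x,y)\le t-L\eps$. It depends continuously on $(x,t)$ in $H^1$, by dominated convergence. Indeed, its gradient is bounded by $\|\theta'\|_\infty/\eps$, and its gradient at $y$ is continuous in $(x,t)$ as long as $d(x,y)\notin\{0,t-L\eps,t\}$.

Let $A$ be an upper bound for the areas of geodesic spheres of radius at most $r$, and put $\kappa_1=\eta/(AL)$. Then
\begin{equation}\label{eq:mass}
|B(x,t)|-\int_Mu_{x,t}\le AL\eps\le\eta V.
\end{equation}
The integral $\int_Mu_{x,t}$ is strictly increasing in $t$ and vanishes at $t=0$. At $t=r$ it exceeds $V$, by \eqref{eq:Vstar} and \eqref{eq:mass}. So it equals $V$ for exactly one value $t=t(x)$. The function $t(x)$ is continuous, because its graph is closed in $M\times[0,r]$. Set $\Phi(x)=u_{x,t(x)}$. Since $\Phi(x)$ is nonnegative and vanishes outside $B(x,r)$, we have $|\beta(\Phi(x))-x|\le\eta$.

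By \eqref{eq:mass}, $|B(x,t(x))|\le(1+\eta)V$. Hence \eqref{eq:balls} gives $|\partial B(x,s)|<(1+\eta)^2I$ for $0<s\le t(x)$. Using polar coordinates and \eqref{eq:profile}, we obtain
\[
E_\eps(\Phi(x))=\int_0^{t(x)}\frac1\eps\,e\Big(\frac{t(x)-s}\eps\Big)\,|\partial B(x,s)|\,\mathrm ds<(1+\eta)^3\sigma I=c.\qedhere
\]
\end{proof}

\subsection{The barycenter map}

\begin{proposition}\label{prop:bary}
There is $\kappa_2=\kappa_2(M,g,W)>0$ such that the following holds for $0<\eps\le\kappa_2V^{1+1/N}$. If $u\in\MV$ and $E_\eps(u)\le c$, then $\beta(u)\in U$ and $u$ is not constant.
\end{proposition}

\begin{proof}
Let $\phi(s)=\sigma^{-1}\int_0^s\sqrt{2W}$ for $s\in[0,1]$, and extend $\phi$ by $0$ on the left and by $1$ on the right. Then $\phi$ is of class $C^1$ with bounded derivative. Put $w=\phi(u)$, so that $w\in H^1(M)$ and $0\le w\le1$. Since
\[
\sigma|\nabla w|\le\sqrt{2W(u)}\,|\nabla u|\le\frac\eps2|\nabla u|^2+\frac1\eps W(u),
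\]
we have
\begin{equation}\label{eq:grad}
\int_M|\nabla w|\le\frac c\sigma=(1+\eta)^3I.
\end{equation}

The function $D(s)+|\phi(s)-s|+|\phi(s)^2-s|$ is Lipschitz on $\R$ and vanishes at $0$ and $1$. It is therefore bounded by a multiple of $D(s)$, and so, by \eqref{eq:D}, by $K\sqrt{W(s)}$ for some $K=K(W)$. As $\int_MW(u)\le\eps c$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:close}
\int_M\big(D(u)+|w-u|+|w^2-u|\big)\le K\sqrt{|M|\,\eps c}\le\eta V,
\end{equation}
where the last step holds if we take $\kappa_2=\eta^2/\big(K^2|M|(1+\eta)^3\sigma c_N\big)$. The only constant in $\MV$ is $\bar u=V/|M|$. It is less than $\frac12$ by \eqref{eq:Vstar}, so $\int_MD(\bar u)=V>\eta V$. Thus $u$ is not constant.

By \eqref{eq:close}, $\int_Mw^2\ge(1-\eta)V$ and $\int_Mw\le(1+\eta)V$. With \eqref{eq:grad} and $C_0V\le\eta I$, the latter gives $\int_M(|\nabla w|+C_0w)\le(1+\eta)^4I$. Lemma~\ref{lem:key} now provides a ball $B=B(x,r)$ such that
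\[
(1-\eta)\,c_NV\le(1+\eta)^5\Big(\int_Bw\Big)^{1/N}c_NV^{1-1/N}.
\]
Since $(1+\eta)^{-1}\ge1-\eta$, it follows that
\[
\int_Bw\ge(1-\eta)^{6N}V\ge(1-6N\eta)V,\qquad\text{and so}\qquad\int_{M\setminus B}w\le(6N+1)\eta V.
\]
Finally, $|y-x|\le\eta$ on $B$ and $|y-x|\le1$ on $M$. Therefore
\begin{align*}
V|\beta(u)-x|&=\Big|\int_M(y-x)\,u(y)\,\mathrm dv_g(y)\Big|\\
&\le\int_M|u-w|+\eta\int_Bw+\int_{M\setminus B}w\le(6N+4)\eta V\le10N\eta V,
\end{align*}
which shows that $\beta(u)\in U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\kappa=\min\{\kappa_1|M|^{-1/N},\kappa_2\}$, so that Propositions~\ref{prop:photo} and~\ref{prop:bary} both apply. The functional $J=E_\eps|_{\MV}$ is nonnegative and satisfies the Palais--Smale condition. We may assume that it has finitely many critical points. Choose a regular value $a$ with $\max_MJ\circ\Phi<a<c$. We then have continuous maps
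\[
M\xrightarrow{\ \Phi\ }J^a\xrightarrow{\ \pi\circ\beta\ }M.
\]
The segment from $x$ to $\beta(\Phi(x))$ lies in $U$. Hence $\pi\big((1-\tau)x+\tau\beta(\Phi(x))\big)$, for $\tau\in[0,1]$, is a homotopy from the identity of $M$ to $\pi\circ\beta\circ\Phi$. Consequently $\Phi$ is injective in homology, and the preimage under $\Phi$ of a set contractible in $J^a$ is contractible in $M$. Thus
\[
\cat(J^a)\ge\cat(M),\qquad P_1(J^a)\ge P_1(M).
\]

By Theorem~\ref{thm:classical}(i), $J^a$ contains at least $\cat(M)$ solutions, and by Proposition~\ref{prop:bary} none of them is constant. The constant $\bar u$ solves \eqref{eq:problem} with $\lambda=W'(\bar u)/\eps$, as noted in \cite{ACNPP24}. This makes $\cat(M)+1$ solutions.

Since $\MV$ is convex and $J^a$ is nonempty, the exact sequence of the pair identifies $H_{k+1}(\MV,J^a)$ with the reduced homology $\widetilde H_k(J^a)$. So $P_1(\MV,J^a)\ge P_1(M)-1$. By Theorem~\ref{thm:classical}(ii), the multiplicities of all solutions add up to at least $2P_1(M)-1$. If the solutions are nondegenerate, each contributes at most $1$ to this sum.
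\end{proof}

\begin{remark}
The exponent $1+1/N$ in Proposition~\ref{prop:bary} cannot be lowered. Indeed, $E_\eps(\bar u)$ is of order $V^2/\eps$, which is less than $c$ when $\eps$ is a large multiple of $V^{1+1/N}$. This is the critical scaling for droplet formation, studied on flat tori in \cite{CCELM06}.
\end{remark}

\section{Dropping the subcritical growth condition}\label{sec:drop}

In \cite[Section~5]{BNOP22} the solutions of low energy are obtained without (W2), for potentials that are uniformly convex near infinity, and the authors conjecture that the solutions of high energy exist as well. This follows from an a priori bound that involves neither the energy nor the multiplier. The device of eliminating $\lambda$ by comparing the equation at a maximum point and at a minimum point is used, for minimizers with a quartic potential, in \cite[Section~3.1]{CCELM06}.

We replace (W2) and (W3) by
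\begin{itemize}
\item[(W4)] $\displaystyle\Lambda^+:=\sup_{s\le1}W'(s)<\sup_{s\ge1}W'(s)$ \ and \ $\displaystyle\Lambda^-:=\inf_{s\ge0}W'(s)>\inf_{s\le0}W'(s)$.
\end{itemize}
This holds whenever $W'(s)\to\pm\infty$ as $s\to\pm\infty$. It also holds under assumptions (a) and (d) of \cite{BNOP22}. There $W$ has no local maximum outside $[0,1]$, so $W'\le0$ on $\left]-\infty,0\right]$ and $W'\ge0$ on $\left[1,+\infty\right[$, while superlinear growth makes $W'$ unbounded on both half-lines.

\begin{theorem}\label{thm:drop}
Let $W$ satisfy {\rm(W1)} and {\rm(W4)}, and let $V^*$ be as in Theorem~\ref{thm:main}. There is $\kappa=\kappa(M,g,W)>0$ such that, for $0<V<V^*$ and $0<\eps<\kappa V^{1+1/N}$, Problem \eqref{eq:problem} has at least $\cat(M)+1$ solutions of class $C^2$. It has at least $2P_1(M)-1$ of them if, for each solution $u$ of class $C^2$, the linearized problem
\begin{equation}\label{eq:lin}
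-\eps\Delta v+\tfrac1\eps W''(u)v=\mathrm{const},\qquad\int_Mv=0,
\end{equation}
has only the solution $v=0$.
\end{theorem}

\begin{proof}
Note that $\Lambda^-\le0\le\Lambda^+$. By (W4) there are $s^-<0$ and $s^+>1$ with $W'(s^-)<\Lambda^-$ and $W'(s^+)>\Lambda^+$. Let $\widehat W\in C^2(\R)$ agree with $W$ on $[s^-,s^+]$, and let $\widehat W''$ pass linearly to the constant value $1$ over a short interval on each side. If these intervals are short enough, then
\[
\widehat W'<\Lambda^-\ \text{ on }\left]-\infty,s^-\right],\qquad\widehat W'>\Lambda^+\ \text{ on }\left[s^+,+\infty\right[.
\]
The potential $\widehat W$ satisfies (W1)--(W3) with $p=2$, so Theorem~\ref{thm:main} applies to it.

Let $(u,\lambda)$ be any solution of \eqref{eq:problem} with $\widehat W$ in place of $W$. Since $\widehat W'$ is Lipschitz, $u$ is of class $C^2$ by elliptic regularity. Evaluating the equation at a maximum point and at a minimum point of $u$ gives
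\[
\widehat W'(\max u)\le\eps\lambda\le\widehat W'(\min u).
\]
Now $\min u\le\bar u<1$, and $\widehat W'\le\Lambda^+$ on $\left]-\infty,1\right]$. Hence $\widehat W'(\max u)\le\Lambda^+$, which forces $\max u<s^+$. In the same way, $\max u\ge\bar u>0$ gives $\widehat W'(\min u)\ge\Lambda^-$, and so $\min u>s^-$. Thus $u$ solves the original problem, which proves the first claim.

Since $\widehat W''$ is bounded and continuous, the energy associated with $\widehat W$ is of class $C^2$ on $H^1(M)$. Its Hessian at $u$ on $\MV$ is a compact perturbation of an invertible operator, and its kernel consists of the solutions of \eqref{eq:lin}. Under the last hypothesis, all its critical points are therefore nondegenerate, and the second claim follows from Theorem~\ref{thm:main}.
\end{proof}

\end{document}
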